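\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{myclaim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Maximum Flow Time of Precedence-Constrained Parallel Jobs\\ without Extra Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel program is commonly modeled as a directed acyclic graph (DAG) of unit tasks. When such jobs arrive over time on $m$ identical machines, a basic goal is to minimize the maximum flow time. Constant competitive ratios were known for algorithms with faster machines than the optimum, and for jobs that are out-trees. Our main result is a deterministic $100$-competitive algorithm for arbitrary DAGs that uses no extra speed. This answers a question of Agrawal, Moseley, Newman and Pruhs. The algorithm takes exponential time, and under a hypothesis of Bazzi and Norouzi-Fard no polynomial-time algorithm has a constant ratio, even offline. A polynomial-time version of the algorithm has ratio $O(\min\{m,\log\OPT/\log\log\OPT\})$, which matches the gap of the natural relaxation.
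\end{abstract}

\section{Introduction}

The makespan of a DAG on $m$ identical machines is governed by two quantities, the longest chain and the load per machine. Graham~\cite{Graham66} showed in 1966 that a greedy schedule is no longer than their sum. Makarychev and Panigrahi~\cite{MP14} later carried this bound over to malleable jobs by sharing the machines proportionally.

A parallel server does not run a single DAG. It receives a stream of them and should answer each one quickly. The corresponding objective is the \emph{maximum flow time}, and here much less is known. Agrawal, Li, Lu and Moseley~\cite{ALLM16} proved that First-In-First-Out (FIFO) is $O(1/\epsilon)$-competitive if its machines are $1+\epsilon$ times faster than those of the optimum. Agrawal, Moseley, Newman and Pruhs~\cite{AMNP24} showed that at equal speed the ratio of FIFO is $\Omega(\log m)$, and gave an $O(1)$-competitive algorithm for jobs that are out-trees. They left open whether a constant ratio is possible for general DAGs, or even for series-parallel ones.

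The problem is defined as follows. Job $j$ has an integer release time $r_j\ge0$ and consists of a DAG of unit \emph{tasks}. There are no arcs between different jobs. The \emph{work} of a set of jobs is its number of tasks. A schedule assigns every task to a step $t\in\{0,1,2,\dots\}$, which occupies the time interval $[t,t+1)$, subject to:
\begin{itemize}
\item \emph{Capacity constraints}: a step contains at most $m$ tasks.
\item \emph{Precedence constraints}: a task runs in a later step than each of its predecessors.
\item \emph{Release constraints}: no task of job $j$ runs before step $r_j$.
\end{itemize}
The \emph{flow time} of $j$ is the time at which its last task ends, minus $r_j$. We write $\OPT$ for the smallest achievable maximum flow time. A task of integer length that may be preempted at integer times is a chain of unit tasks, so the model covers such tasks too.

\medskip\noindent{\bf Clairvoyance.}
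An online algorithm learns of job $j$ at time $r_j$. Like the out-tree algorithm of~\cite{AMNP24}, our algorithms are \emph{clairvoyant}: they see the whole DAG of a job when it is released. They know nothing about later jobs, and they are not given $\OPT$.

\medskip\noindent{\bf Equal Speed.}
Work may arrive at rate exactly $m$ for arbitrarily long. An algorithm without extra speed then never recovers a slot that it leaves idle. Wasting even one slot per job can make its flow times unbounded, so a constant-factor guarantee for makespan is of no direct use.

\medskip\noindent{\bf Our Results.}
Our main theorem answers the question of~\cite{AMNP24} for all DAGs.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm for arbitrary DAG jobs whose maximum flow time is at most $100\cdot\OPT$.
\end{theorem}

We have not optimized the constant. The algorithm solves offline subproblems by exhaustive search. In polynomial time we can instead compete against the lower bound $\Lambda\le\OPT$ given by chains and load (Section~\ref{sec:lp}). Throughout, $\log\Lambda/\log\log\Lambda$ is read as $1$ for $\Lambda<16$.

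\begin{theorem}\label{thm:poly}
There is a deterministic online algorithm for arbitrary DAG jobs that takes polynomial time per step and has maximum flow time
$O\big(\Lambda\cdot\min\{m,\ \log\Lambda/\log\log\Lambda\}\big)$.
\end{theorem}

We are not aware of an earlier polylogarithmic ratio for general DAGs and general release times at equal speed, even offline. No analysis based on $\Lambda$ can do better, since the instances in the next theorem make both terms of the minimum $\Theta(K)$.

\begin{theorem}\label{thm:gap}
For every integer $K\ge2$ there is an instance of series-parallel jobs with $m=2K$, $\Lambda=2(2K)^{2K}$ and $\OPT>K\Lambda/2$.
\end{theorem}

The same construction gives evidence that Theorem~\ref{thm:main} cannot be made efficient.

\begin{theorem}\label{thm:hard}
Under the multipartite hypothesis of Bazzi and Norouzi-Fard (Hypothesis~\ref{hyp} in the appendix), it is NP-hard to approximate $\OPT$ within any constant factor.
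\end{theorem}

Thus the competitive ratio of the problem is $\Theta(1)$. The best polynomial-time ratio is not determined exactly: it is conditionally super-constant and at most the bound in Theorem~\ref{thm:poly}.

\medskip\noindent{\bf Our Techniques.}
Our algorithm resembles the rule of Makarychev and Panigrahi~\cite{MP14}. There, each available job requests a number of machines, and all requests are scaled by a common factor so that they add up to $m$. If the total request is at least $m$, no machine time is lost. Otherwise every chain makes progress. For makespan one pays for each of the two cases separately and obtains a factor of~2.

For flow time we cannot afford the second case at all. Our approach is to overlap several precomputed schedules so that their total request never falls below what is needed to fill the machines. Unit tasks cannot be slowed down by a common factor. We write the steps of the overlapped schedules into one list, in round-robin order, and run the list $m$ entries at a time. This is feasible as soon as dependent tasks are more than $m$ positions apart, and two schedules that each request $m$ machines suffice to guarantee that.

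It remains to find schedules with a long stretch of full steps. We cut the input into batches and give each batch a \emph{plan} with a ragged head, a full body and a ragged tail. The bodies of two batches carry the heads and tails of their neighbors. For Theorem~\ref{thm:main} we fill the body with dummy tasks, as few as possible. Comparing with the optimal schedule shows that these choices, although made separately for each batch, never accumulate an excess.

For Theorem~\ref{thm:poly} we use Fact~\ref{fact:greedy}, which resembles the chain half of the argument in~\cite{MP14}. A group of jobs that requests $m/K$ machines falls short of its request only in steps that shorten its longest chain. These are an $O(1/K)$ fraction of its steps. Shifting $3K$ groups against one another then removes every shortage once $K^K$ is sufficiently large compared with $\Lambda$.

\medskip\noindent{\bf Related Work.}
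For sequential jobs FIFO is $(3-2/m)$-competitive~\cite{BCM98}, and the optimal preemptive ratio is $2-1/m$~\cite{AM05}. In the model of speed-up curves, where a job is a sequence of phases, Pruhs, Robert and Schabanel~\cite{PRS10} studied non-clairvoyant algorithms with extra speed, and Moseley, Zhang and Zhao~\cite{MZZ22} obtained a constant ratio for maximum flow time. For recent lower bounds on non-clairvoyant scheduling of trees, see Agrawal, Druzgal, Prabhu and Zhao~\cite{ADPZ26}. If all jobs are released together, the problem is makespan minimization, where Graham's factor of 2 is conditionally optimal~\cite{Svensson11}.

The closest work is~\cite{AMNP24}. From it we take the batching of arrivals, the doubling of a guess for $\OPT$, and the idea of shaping a batch into a ragged part and a rectangular part. Both its shaping and its packing rely on the out-tree structure, and in return it runs in polynomial time. That paper also proves a logarithmic bound for FIFO on general DAGs when all release times are multiples of $\OPT$. Our lists are in the spirit of McNaughton's wrap-around rule~\cite{McN59}, and our shifts are derandomized random delays~\cite{LMR94}. Lower bounds built from several time scales appear in job shop scheduling~\cite{FS02}. The pipelined schedule in our hardness proof follows~\cite{BN15,FKLS19}.

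\section{Linear Program}\label{sec:lp}

We begin with two constraints on the maximum flow time $F$ of any schedule. The tasks of a chain run in distinct steps. Also, the jobs released at times $s,\dots,t$ must run in the steps $s,\dots,t+F-1$. Writing $W[s,t]$ for their work, we get a linear program in one variable:
\begin{align}
\nonumber \mathbf{minimize}\ \ F\quad&\mathbf{subject~to}\\
|C|&\le F&&\text{for every chain } C,\label{chain}\\
W[s,t]&\le m\,(t-s+F)&&\text{for all integers } s\le t.\label{load}
\end{align}
Let $\Lambda$ be the least positive integer that satisfies these constraints. Then $\Lambda\le\OPT$. We can compute $\Lambda$ in polynomial time by finding a longest chain and checking all pairs of release times. Neither $\Lambda$ nor $\OPT$ increases when jobs are removed.

A \emph{greedy} schedule on $\mu$ machines ignores release times and runs as many ready tasks as it can in each step. We call one of its steps \emph{thin} if it has fewer than $\mu$ tasks.

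\begin{fact}[Graham~\cite{Graham66}]\label{fact:greedy}
If a DAG has $W$ tasks and no chain longer than $F$, then a greedy schedule on $\mu$ machines has at most $F$ thin steps and at most $W/\mu+F$ steps in all.
\end{fact}
\begin{proof}
A thin step runs every ready task, so it shortens the longest remaining chain by one. Every other step runs $\mu$ tasks.
\end{proof}

\section{Simplified Schedules}\label{sec:plans}

Our schedules may contain \emph{dummy} tasks, which have no predecessors or successors. Running one means leaving a machine idle.

Call a list of tasks \emph{spaced} if, whenever it contains two tasks $x$ and $y$ with $x$ a predecessor of $y$, task $x$ comes first and at least $m$ entries lie strictly between them. Suppose that a spaced list is cut into consecutive segments of at most $m$ entries. Then $x$ falls into an earlier segment than $y$, so the segments can be run as successive steps.

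Fix positive integers $g$ and $q$. A \emph{plan} for a set of jobs is a sequence of $(2q+2)g$ sets of tasks, called \emph{slices}, such that:
\begin{itemize}
\item every task of the jobs lies in exactly one slice, which is later than the slices of its predecessors, and all other entries are dummy tasks;
\item every slice has at most $m$ tasks, and the middle $2g$ slices have exactly $m$.
\end{itemize}
Release times play no role in a plan. The first $qg$ slices form the \emph{head}, the middle $2g$ the \emph{body}, and the last $qg$ the \emph{tail}. We also divide a plan into \emph{parts} $0,1,\dots,2q+1$ of $g$ consecutive slices each, so that the body consists of parts $q$ and $q+1$. The \emph{volume} of a plan is its number of tasks, dummy ones included. The \emph{blank} plan has an empty head and tail and a body of dummy tasks. Its volume is $2gm$.

Let $(\Pi_b)_{b\in\mathbb Z}$ be plans for disjoint sets of jobs. \emph{Round} $b$ is the following list:
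\begin{quote}
for $s=1,\dots,g$, and within that for $k=0,\dots,2q+1$, write down the $s$-th slice of part $k$ of $\Pi_{b-k}$.
\end{quote}
The plan $\Pi_b$ is thus written down, in order, during rounds $b,\dots,b+2q+1$.

\begin{myclaim}\label{claim:spaced}
The concatenation of any sequence of consecutive rounds is spaced.
\end{myclaim}
\begin{proof}
Dependent tasks lie in different slices of the same plan. It therefore suffices to find a body slice between any two consecutive slices of one plan.

View the concatenation as a sequence of slices, counting empty ones. Their part numbers run cyclically through $0,1,\dots,2q+1$. The next slice of the same plan comes $2q+2$ places later if it is in the same part, and $2q+3$ places later if it starts the next part. In both cases at least $2q+1$ slices lie in between, and they include every part number but at most one. Hence one of them has part number $q$ or $q+1$, and it contains $m$ tasks.
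\end{proof}

\section{Algorithm}\label{sec:alg}

The algorithm keeps a FIFO queue of tasks. In every step it removes and runs the first $m$ entries, or all entries if there are fewer. It fills the queue with the help of a \emph{planner}, which specifies:
\begin{itemize}
\item a lower bound $L$, either $\OPT$ or $\Lambda$, and a constant $q$;
\item for every power of two $F$, positive integers $g=g(F)$ and $B=B(F)$, with $B(2F)\ge2B(F)$;
\item a rule for making a plan for a batch of jobs.
\end{itemize}

The algorithm works in \emph{epochs}. An epoch has an origin $\tau$ and a guess $F$. The first epoch has $\tau=0$ and $F=1$. \emph{Batch} $b\ge0$ of the epoch consists of the jobs released in $[\tau+bB,\ \tau+(b+1)B)$. For $b<0$, the plan $\Pi_b$ is blank. For $b=0,1,2,\dots$, at time $\tau+(b+1)B$, the algorithm evaluates $L$ on all jobs released before that time.
\begin{itemize}
\item If the value is at most $F$, the batch is \emph{accepted}. The planner makes a plan $\Pi_b$ for it, and round $b$ is appended to the queue.
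\item Otherwise the epoch is \emph{closed}. The plans $\Pi_b,\Pi_{b+1},\dots$ are declared blank, and rounds $b,\dots,b+2q$ are appended at once. A new epoch begins, with origin $\tau+bB$ and guess $2F$.
\end{itemize}
The jobs of a rejected batch thus pass to the next epoch. Since $B(2F)\ge2B(F)$, the first decision of the new epoch is made strictly after the closing of the old one.

We call the planner \emph{valid} if, in every epoch and for every $N\ge1$,
\begin{equation}\label{valid}
\text{any $N$ consecutive plans have total volume at most } m\,(NB+F).
\end{equation}
This includes the blank plans at either end.

\section{Analysis}\label{sec:analysis}

A guess is doubled only if it is smaller than $L$. So there is a last epoch, its guess is less than $2L$, and every job belongs to exactly one accepted batch. The whole plan of an accepted batch enters the queue, because a closing at index $b$ appends all rounds up to $b+2q$, which is the last round of $\Pi_{b-1}$. Tasks enter the queue only after their release. By Claim~\ref{claim:spaced}, the schedule is feasible.

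We first bound the flow time for an arbitrary valid planner.

\begin{lemma}\label{lem:flow}
Suppose that the planner is valid, and let $F$ and $B$ be the parameters of the last epoch. Then every job has flow time at most $(10q+6)B+2F$.
\end{lemma}
\begin{proof}
For an epoch $E$ with parameters $F_E$ and $B_E$, put $\Delta_E=(4q+2)B_E+F_E$. Suppose that $E$ appends rounds at times $u\le t$, and let $a,\dots,a'$ be all the rounds it appends during $[u,t]$. Rounds are appended $B_E$ time units apart, except for $2q$ additional ones at a closing. Therefore
\[
a'-a\le (t-u)/B_E+2q.
\]
These rounds draw only on the $a'-a+2q+2$ plans $\Pi_{a-2q-1},\dots,\Pi_{a'}$. By~\eqref{valid}, they contain at most
\[
m\big((a'-a+2q+2)B_E+F_E\big)\le m\,(t-u+\Delta_E)
\]
entries. Different epochs append during disjoint periods of time. Hence, for any $u\le t$, the number of entries appended during $[u,t]$ is at most $m(t-u+\Delta)$, where $\Delta=\sum_E\Delta_E$. As $\Delta_E$ at least doubles from one epoch to the next,
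\[
\Delta\le2\big((4q+2)B+F\big).
\]

Consider an entry appended at time $t$. Let $u\le t$ be the last time at which the queue was empty just before that time's additions. From step $u$ on, every step runs $m$ entries until our entry is reached, and all these entries were appended during $[u,t]$. So our entry is complete by time $u+(t-u+\Delta)=t+\Delta$.

Finally, a job in the accepted batch $b$ of epoch $E$ is released at time $\tau+bB_E$ or later. All its tasks are appended by round $b+2q+1$, hence by time $\tau+(b+2q+2)B_E$. Its flow time is at most $(2q+2)B+\Delta\le(10q+6)B+2F$.
\end{proof}

The \emph{exact planner} uses
\[
L=\OPT,\qquad q=1,\qquad g=F,\qquad B=3F.
\]
Its plans have $4F$ slices. For each accepted batch it chooses a plan of minimum volume.

\begin{lemma}\label{lem:exact}
Every accepted batch has a plan, and the exact planner is valid.
\end{lemma}
\begin{proof}
Fix an epoch and a range of $N$ consecutive plans. If all are blank, their volume is $2mFN$ and there is nothing to prove. Otherwise consider the last accepted batch in the range. When it was accepted, the jobs released so far had a schedule $\sigma$ with maximum flow time at most $F$. We use this one schedule for all batches in the range.

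In $\sigma$, an accepted batch $b$ runs within the $4F$ steps starting at $\tau+3bF$. Let $H_b$ be the number of its tasks in the first $F$ of these steps, and $T_b$ the number in the last $F$. Keep only the tasks of batch $b$, and fill the middle $2F$ steps with dummy tasks. The result is a plan of volume $2mF+H_b+T_b$. So a plan exists, and the chosen plan satisfies
\[
\mathrm{volume}(\Pi_b)\le 2mF+H_b+T_b.
\]
This also holds for blank plans if we set $H_b=T_b=0$.

The last $F$ steps for batch $b$ are the first $F$ steps for batch $b+1$. Hence $T_b+H_{b+1}\le mF$, and each of $H_b$ and $T_b$ is at most $mF$. The range has $N-1$ such pairs, together with its first head and its last tail. Its total volume is therefore at most
\[
2mFN+(N+1)\,mF=m\,(NB+F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:flow} and~\ref{lem:exact}, every flow time is at most $16\cdot3F+2F=50F$, where $F<2\,\OPT$ is the last guess.
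\end{proof}

\section{Analysis for Polynomial Time}\label{sec:poly}

We now build plans from constraints~\eqref{chain} and~\eqref{load} alone. Let $K_F$ be the least positive integer $K$ with
\begin{equation}\label{K}
K^K>8^K\cdot KF.
\end{equation}
This number is non-decreasing in $F$, and $K_F=O(\log F/\log\log F)$. The \emph{proportional planner} uses
\[
K=\min\{m,K_F\},\qquad L=\Lambda,\qquad q=18,\qquad g=KF,\qquad B=16KF.
\]
In particular $B(2F)\ge2B(F)$.

\begin{lemma}\label{lem:shape}
For an accepted batch of work $W$, a plan of volume $\max\{W,\ m(B-F)\}$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Since the batch was accepted, its chains have length at most $F$. By~\eqref{load}, each of its jobs has work at most $mF$, and $W\le m(B+F)$. If $W<m(B-F)$, add dummy jobs of one task each until the work is $m(B-F)$. We will add no other dummy tasks, so the volume will be as claimed.

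\smallskip\noindent\emph{Equal shares.}
The work is now at least $15KmF$. By adding jobs one at a time, we can form $3K$ disjoint \emph{groups} of jobs, each with work in $[4mF,5mF)$. Some jobs may be left over. Let $\mu=\lceil m/K\rceil$, so that $m/K\le\mu\le2m/K$. Schedule each group greedily on $\mu$ machines of its own, and number the steps from~1. Each of these schedules has at least $4mF/\mu\ge2KF$ steps. By Fact~\ref{fact:greedy}, at most $F$ of them are thin.

\smallskip\noindent\emph{Shifts.}
We choose a shift $d_i\in\{0,\dots,KF-1\}$ for each group $i$. For $s=1,\dots,KF$, \emph{column} $s$ consists of step $d_i+s$ of every group $i$. We want every column to contain fewer than $K$ thin steps.

If $K=m$, then $\mu=1$ and no step is thin, so any shifts will do. Otherwise $K=K_F$, and we choose the shifts one at a time. Let $h_s$ be the number of thin steps in column $s$ among the groups handled so far, and let
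\[
\Phi=\sum_{s=1}^{KF}K^{h_s}.
\]
Initially $\Phi=KF$. If the next shift is uniformly random, the new step in any given column is thin with probability at most $F/(KF)=1/K$. In expectation, $\Phi$ is then multiplied by at most $1+(K-1)/K<2$. We try all $KF$ shifts and take one that at most doubles $\Phi$. At the end, $\Phi\le KF\cdot2^{3K}<K^K$ by~\eqref{K}. Hence $h_s<K$ for every $s$.

\smallskip\noindent\emph{The body.}
List the tasks column by column, and within a column group by group. Between two consecutive steps of one group lie $3K-1$ steps of other groups. These come from two columns, so at most $2(K-1)$ of them are thin. The others contain at least $(K+1)\mu\ge m$ tasks. Thus the list is spaced.

Each column has more than $2K$ steps that are not thin. So the list has at least $KF\cdot2K\mu\ge2gm$ entries. We cut its first $2gm$ entries into $2g$ slices of $m$ tasks. These form the body.

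\smallskip\noindent\emph{The head and the tail.}
The head receives the tasks in steps $1,\dots,d_i$ of each group $i$. The tail receives all tasks that are in neither the head nor the body, including the left-over jobs. A predecessor of a head task is in the head. A predecessor of a body task is in the head or in an earlier slice of the body. We may therefore schedule the head and the tail separately, each greedily on $m$ machines. By Fact~\ref{fact:greedy}, each needs at most $(B+F)+F\le18KF=qg$ slices. We add empty slices to reach exactly $qg$.
\end{proof}

\begin{lemma}\label{lem:propvalid}
The proportional planner is valid.
\end{lemma}
\begin{proof}
Call a plan \emph{light} if its volume is at most $m(B-F)$. Blank plans are light. By Lemma~\ref{lem:shape}, the volume of a plan that is not light is the work of its batch.

Suppose that $z$ of $N$ consecutive plans are light. The others form at most $z+1$ runs of consecutive accepted batches. Constraint~\eqref{load} held when the last batch of a run was accepted, so a run of $\ell$ batches has work at most $m(\ell B+F)$. The total volume is at most
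\[
z\,m(B-F)+m\big((N-z)B+(z+1)F\big)=m\,(NB+F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemmas~\ref{lem:flow} and~\ref{lem:propvalid}, every flow time is $O(KF)$, where $F<2\Lambda$ and $K=\min\{m,K_F\}$. This is the stated bound. Once $n\ge1$ tasks have been released, the guess is at most $2n$. Hence each test, plan and round takes time polynomial in $n$ and $m$.
\end{proof}

\section{Lower Bound for the Linear Program}\label{sec:gap}

We construct jobs that have sequential stretches at $K$ different scales. While one job crosses such a stretch, the others must fill the machines. One of them then reaches a stretch at the next smaller scale, and so on until no job is left.

Fix $K\ge2$, and let $\beta=4K^2$ and $P=\beta^K$. The \emph{pattern} is a sequence of \emph{wide} and \emph{narrow} layers. The wide layers are numbered $1,\dots,P$. After wide layer $i$ come $\beta^k$ narrow layers for every $k\in\{0,\dots,K-1\}$ such that $K\beta^k$ divides $i$. Each $k$ contributes $P/K$ narrow layers in total, so the pattern has $2P$ layers.

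A job \emph{follows the pattern} in a given schedule if its tasks are divided into these $2P$ layers so that:
\begin{itemize}
\item no layer is empty, and each wide layer has at most $m$ tasks;
\item each layer ends before the next one starts.
\end{itemize}
Tasks in wide layers are called wide.

\begin{lemma}\label{lem:pattern}
Suppose that all jobs follow the pattern, and that at most $K$ jobs run during some $P$ consecutive steps. Then one of these steps has fewer than $m/2$ wide tasks.
\end{lemma}
\begin{proof}
Call a step \emph{busy} if it has at least $m/2$ wide tasks. We show for $k=0,\dots,K$ that the wide tasks of any $\beta^k$ consecutive busy steps come from more than $k$ jobs. The case $k=K$ is the lemma, and the case $k=0$ is clear.

Let $k<K$, and suppose that the wide tasks of $\beta^{k+1}$ consecutive busy steps come from at most $k+1\le K$ jobs. One of these jobs runs at least
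\[
\frac{\beta^{k+1}m}{2K}=2K\beta^k\,m
\]
wide tasks during the interval. So it works on at least $K\beta^k+1$ consecutive wide layers. These include layers $i$ and $i+1$ for some $i$ divisible by $K\beta^k$. At least $\beta^k$ narrow layers separate the two. The interval therefore contains $\beta^k$ consecutive steps in which this job runs no wide task. These steps are busy, and their wide tasks come from at most $k$ jobs. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $m=2K$. A job has $m$ tasks in each wide layer and one task in each narrow layer, with all arcs between consecutive layers. It is series-parallel and follows the pattern in every schedule. Its longest chain has $2P$ tasks. Its work is $mR$, where $R=P+P/m$ is an integer.

Release $N=KmR$ such jobs at times $0,R,\dots,(N-1)R$. Then $W[s,t]\le m(t-s+R)$ and $R\le2P$. Hence $\Lambda=2P=2(2K)^{2K}$.

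Suppose that some schedule has maximum flow time at most $KR$. At most $K$ jobs run in each period $[iR,(i+1)R)$. By Lemma~\ref{lem:pattern}, each period has a step with fewer than $m/2$ wide tasks. That step has at most $K=m/2$ other tasks, so it leaves a machine idle. All jobs finish within $N+K-1$ periods, which gives
\[
N\,mR\le(N+K-1)(mR-1),\qquad\text{that is,}\qquad N\le(K-1)(mR-1).
\]
This contradicts the choice of $N$. Thus $\OPT>KR>K\Lambda/2$.
\end{proof}

\appendix

\section{Hardness of a Constant Ratio in Polynomial Time}

The following hypothesis is due to Bazzi and Norouzi-Fard~\cite{BN15}. We use the formulation in~\cite{FKLS19}. Only Theorem~\ref{thm:hard} depends on it.

\begin{hypothesis}\label{hyp}
For all small $\epsilon,\delta>0$ and all integers $\lambda,Q>1$, the following problem is NP-hard. We are given a graph with layers $V_1,\dots,V_\lambda$ of $n$ vertices each, whose edges join consecutive layers. We must distinguish between two cases.
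\begin{itemize}
\item \emph{Yes:} each $V_\ell$ can be partitioned into sets $V_{\ell,0},\dots,V_{\ell,Q-1}$ of size at least $(1-\epsilon)n/Q$, with no edge between $V_{\ell,a}$ and $V_{\ell+1,a'}$ for $a>a'$.
\item \emph{No:} for each $\ell<\lambda$, any two sets $S\subseteq V_\ell$ and $T\subseteq V_{\ell+1}$ of size $\lfloor\delta n\rfloor$ are joined by an edge.
\end{itemize}
\end{hypothesis}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $K\ge2$, and take $P$ and the pattern from Section~\ref{sec:gap}. Apply the hypothesis with
\[
\lambda=2P,\qquad Q=P,\qquad\epsilon\le\frac1{32P^2},\qquad\delta\le\frac1{32P}.
\]
We may assume that $d=\lfloor\delta n\rfloor\ge1$, since smaller graphs have constant size. Call $V_\ell$ wide or narrow according to the $\ell$-th layer of the pattern.

We turn the graph into a job. A vertex in a wide layer becomes $z=32P$ independent tasks, and a vertex in a narrow layer becomes one task. For each edge from $u\in V_\ell$ to $v\in V_{\ell+1}$, all tasks of $u$ precede all tasks of $v$. Release $N=4KP$ copies of this job at times $0,P,\dots,(N-1)P$. The number of machines is
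\[
m=\Big\lfloor(z+1)\,n\Big(1+\frac1{32P}\Big)\Big\rfloor,\qquad\text{so that}\qquad zn\le m\le\Big(1+\frac1{8P}\Big)zn.
\]
For fixed $K$ this instance has polynomial size.

\smallskip\noindent\emph{Yes case.}
Run the tasks of $V_{\ell,a}$ in job $i\in\{0,\dots,N-1\}$ in step $iP+a+\ell-1$. An edge from $V_{\ell,a}$ to $V_{\ell+1,a'}$ has $a\le a'$, so the precedence constraints hold. For a given step and a given $\ell$, at most one pair $(i,a)$ is run. Each set $V_{\ell,a}$ has at most $n/P+\epsilon n$ vertices, and there are $P$ wide and $P$ narrow layers. A step therefore has at most $(z+1)n(1+P\epsilon)$ tasks, and hence at most $m$. Every flow time is at most $3P$.

\smallskip\noindent\emph{No case.}
Suppose that some schedule has maximum flow time at most $KP$. Fix a job. The \emph{start} and \emph{end} of a vertex are the first and last steps containing one of its tasks. Let $\theta_\ell$ be the $d$-th smallest start in $V_\ell$, and put $\theta_{\lambda+1}=\infty$. Call a vertex of $V_\ell$ \emph{regular} if all its tasks run in $[\theta_\ell,\theta_{\ell+1})$.

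Fewer than $d$ vertices of $V_\ell$ start before $\theta_\ell$. For $\ell<\lambda$, a vertex of $V_\ell$ that ends at $\theta_{\ell+1}$ or later has no edge to the $d$ earliest-starting vertices of $V_{\ell+1}$. So there are fewer than $d$ such vertices as well. Each layer thus has at least $(1-2\delta)n$ regular vertices.

Delete the tasks of all other vertices, in every job. Each job now follows the pattern and keeps at least $(1-2\delta)Pzn\ge(P-\frac1{16})zn$ wide tasks. At most $K$ jobs run in each period $[iP,(i+1)P)$. By Lemma~\ref{lem:pattern}, a period contains at most
\[
\Big(P-\frac12\Big)m\le\Big(P-\frac38\Big)zn
\]
wide tasks. All jobs finish within $N+K$ periods, so
\[
N\Big(P-\frac1{16}\Big)\le(N+K)\Big(P-\frac38\Big).
\]
This gives $N\le\frac{16}5KP$, which contradicts $N=4KP$.

\smallskip
Hence $\OPT\le3P$ in the Yes case and $\OPT>KP$ in the No case. Since $K$ is an arbitrary constant, the theorem follows.
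\end{proof}

\end{document}
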